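\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sK}{\mathscr K}
\newcommand{\sL}{\mathscr L}
\newcommand{\sR}{\mathscr R}
\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\nn}{\mathbb N}
\newcommand{\zz}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\inn}[1]{\langle #1\rangle}
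\newcommand{\hD}{\widehat D}
\newcommand{\hY}{\widehat Y}
\newcommand{\Ds}{D_\sharp}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[The unbounded Kasparov product by an arbitrary module]{The unbounded Kasparov product by an arbitrary unbounded Kasparov module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaad constructed the unbounded Kasparov product of a differentiable module with compact left action and an unbounded modular cycle. We construct a product in which the first factor is an arbitrary unbounded Kasparov module, subject only to a countability condition on its algebra. No compactness of the left action, differentiability or compatibility between the factors is assumed, and the product is untwisted even when the second factor is twisted. The first operator is kept as it is. The second is dampened and then lifted by a paraproduct.

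We also determine the cost of the dampening. If the factors have dimensions $p$ and $q$, and if derivatives grow like $g(t)$ at energy $t$ in the first factor, then the product has at most a constant times $t^p(tg(t))^q$ eigenvalues below $t$, after a linear rescaling of $t$. For every $g$ we give an example in which no unital representative of the product class, twisted or not, does better.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The interior product
\[
\hot_B : KK_n(A,B)\times KK_m(B,C)\to KK_{n+m}(A,C)
\]
is the central operation of Kasparov's theory \cite{Kas}. Geometry usually supplies its two arguments as unbounded cycles $(X,S)$ and $(Y,D)$ in the sense of Baaj and Julg \cite{BaJu}. The problem of the unbounded Kasparov product is to build from these an unbounded cycle on $X\hot_B Y$ which represents the product and keeps as much of the spectral information in $S$ and $D$ as possible.

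The standard candidate is a sum $S\otimes 1+1\otimes_\nabla D$. It is known to work when $X$ is smoothly projective, when $1\otimes_\nabla D$ has bounded commutators with the algebra, and when the two summands anticommute up to lower order, see \cite{Mes,KaLe2,MeRe,LeMe}. Kaad \cite{Kaa1} dispensed with projectivity by using the modular lift $\sum_n T_{\xi_n}DT_{\xi_n}^*$, where $\{\xi_n\}$ generates $X$ and $T_\xi y=\xi\otimes y$. His product is an \emph{unbounded modular cycle}, in which commutators are twisted by a positive operator, and the second factor may be of the same kind. Two hypotheses remain in his theorem. The algebra has to act on $X$ by compact operators, with $S=0$, and $X$ has to be differentiable. The lifting theorems of Kucerovsky \cite{Kuc2} and of Mesland and Rennie \cite{MeRe} need no such hypotheses, but they start from $KK$-classes and construct both unbounded cycles anew.

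Our first aim is to remove both hypotheses while keeping the given operator $S$ and the given dense subalgebra $\sA\subseteq A$. We choose an odd nondecreasing unbounded function $\psi$ and split it into frequency bands, $\psi=\sum_n\psi_n$. Each band is then lifted with its own family of vectors:
\begin{equation}\label{eq:intro}
L:=\overline{\sum_{n}\sum_{j}(-1)^{\deg\zeta_j}\,T_{u_n\zeta_j}\,\psi_n(D)\,T_{u_n\zeta_j}^*}.
\end{equation}
Here $\{\zeta_j\}$ is a frame for $X$, with no smoothness required, and $\{u_n\}$ is an approximate identity for the compact operators on $X$. The pattern is that of Bony's paraproduct \cite{Bon}, and we call $L$ the \emph{paraproduct lift}.

Call $\sA$ \emph{$\sigma$-precompact} if it is a countable union of subsets which are totally bounded in the $C^*$-norm. Examples are all countably generated $*$-algebras and the algebra $C^1_c(M)$ of a manifold $M$. The algebras $B$ and $C$ are always $\sigma$-unital.

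\begin{thm}\label{t:A}
Let $(X,S)$ be an unbounded Kasparov module from a $\sigma$-precompact $*$-algebra $\sA$ to $B$, and let $(Y,D,\Gamma)$ be an unbounded modular cycle from a dense $*$-subalgebra of $B$ to $C$. Then $u_n$ and $\psi_n$ can be chosen so that
\[
(X\hot_B Y,\Ds),\qquad \Ds:=S\otimes1+L,\qquad \Dom\Ds=\Dom(S\otimes1)\cap\Dom L,
\]
is an unbounded Kasparov module from $\sA$ to $C$, and $[\Ds]=[S]\hot_B[D]$.
\end{thm}

If the first factor is twisted as well, the same holds after replacing $S$ by a function of $S$, see Corollary \ref{c:twisted}. In this generality $u_n$ and $\psi_n$ are chosen inductively from finite averages of explicit cut-off functions. This step is akin to the construction of quasicentral approximate identities \cite{Arv,AkPe}, on which Higson's proof of the technical theorem rests \cite{Hig}, and it gives no control on $\psi$.

Our second aim is to find out how fast $\psi$ can grow. Suppose that $S$ has compact resolvent and let $g:[1,\infty)\to[1,\infty)$ be continuous and nondecreasing. Roughly, $(X,S)$ has \emph{growth $g$} if the commutators of $D$ with the matrices of $\sA$ and of the resolvents of $S$ are $O(g(t))$ on the part of $X$ where $|S|\le t$. We write $N_D(t)$ for the number of eigenvalues of $D$ in $[-t,t]$ and $N_S(t)$ for the analogous quantity over $B$. Precise definitions are given in Section \ref{s:growth}. Under this condition $u_n$ and $\psi_n$ are given by closed formulae.

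\begin{thm}\label{t:B}
Suppose that $A$ is separable and that $(X,S)$ has growth $g$.
\begin{enumerate}
\item If $g$ is unbounded, the conclusion of Theorem \ref{t:A} holds with a function $\psi$ satisfying $t/4\le\psi(tg(t))\le5t$ for all $t\ge1$.
\item Let $g$ be arbitrary and let $(Y,D)$ be a spectral triple with compact resolvent. Then $[S]\hot_B[D]$ is represented by a spectral triple $(\sA,X\hot_BY,\Ds)$ such that, for some $M\geq 1$,
\[
N_{\Ds}(t)\le4\,N_S(Mt)\,N_D\big(Mt\,g(Mt)\big)\qquad(t\ge1).
\]
\end{enumerate}
\end{thm}

The case of bounded $g$ is essentially the classical one, and there the dimensions add. One would like them to add for every differentiable module, at least when twisting is allowed; for examples of additivity see \cite{StSu}. This is false, and the loss in Theorem \ref{t:B} is the true one for every $g$.

\begin{thm}\label{t:C}
Let $p>0$ and $q\ge1$, and let $g$ be as above. There are a unital $*$-algebra $\sA$ generated by one normal element, an unbounded Kasparov module $(X,S)$ from $\sA$ to $C(\TT)$, and a spectral triple $(Y,D)$ on the circle $\TT$ such that:
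\begin{enumerate}
\item $X$ is differentiable in the sense of \cite{Kaa1}, the pair $(X,S)$ has growth $g$, and $N_S(t)=O(t^p)$, $N_D(t)=O(t^q)$;
\item for every unital unbounded modular cycle $(H,P,\Delta)$ from $\sA$ to $\cc$ which represents $[S]\hot_B[D]$ there is an $M\geq 1$ with
\[
N_P(Mt)\ge t^p\,(tg(t))^q\qquad(t\ge1).
\]
\end{enumerate}
\end{thm}

The Hilbert space $H$ is arbitrary here, so the obstruction lies in the product class and not in a particular construction. For $g(t)=t^s$ the best general bound for the dimension of the product is therefore $p+(1+s)q$. For $g(t)=e^t$ we obtain two finitely summable cycles whose product has no finitely summable unital representative over $\sA$.

When $X$ is differentiable with compact left action, our product differs from Kaad's. His keeps $D$ undampened and needs no countability condition, but is twisted. Ours is untwisted but dampened. Remark \ref{r:both} shows that one cannot in general avoid both the twist and the dampening.

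A concrete case of Theorem \ref{t:B} is the following.

\begin{cor}\label{c:crossed}
Let $\varphi$ be any diffeomorphism of a closed spin manifold $W$ of dimension $q$. The product of the Pimsner--Voiculescu class in $KK_1(C(W)\rtimes_\varphi\zz,C(W))$ with the Dirac class is represented by an explicit ordinary spectral triple over the algebraic crossed product $C^\infty(W)\rtimes_\varphi\zz$ with $N_{\Ds}(t)\le e^{O(t)}$. If $\|d\varphi^k\|_\infty=O(|k|^s)$, then $N_{\Ds}(t)=O(t^{1+(1+s)q})$.
\end{cor}

Equicontinuous actions are treated in \cite{BMR,HSWZ}, and logarithmic dampening is used in \cite{GMR}. For polynomial growth, Fries, Goffeng and Masters \cite{FGM} represent the product by higher order spectral triples, whose commutators are only relatively bounded. Twisted triples for non-equicontinuous actions appear in \cite{Lat}, and finitely summable representatives on crossed products are obtained by the dual Dirac method in \cite{DGL}. We do not claim that the bounds in the corollary are optimal for each individual $\varphi$.

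\section{Preliminaries on unbounded cycles}\label{s:prel}
In what follows $A$ is a separable trivially graded $C^*$-algebra with a dense $*$-subalgebra $\sA$, while $B$ and $C$ are $\sigma$-unital $\zz/2\zz$-graded $C^*$-algebras. Hilbert modules are graded and countably generated, commutators are graded, and representations are suppressed from the notation. Odd cycles are included by tensoring with the Clifford algebra $\cc_1$, see \cite{Bla}. We write $\sL(X)$ and $\sK(X)$ for the adjointable and the compact operators on $X$.

Let $P_1,P_2$ be selfadjoint and regular and let $x$ be adjointable. We say that $P_1x-xP_2$ \emph{is bounded} if $x$ maps $\Dom P_2$ into $\Dom P_1$ and the difference extends to an adjointable operator. If moreover $f$ is smooth and $f'$ has compact support, then
\begin{equation}\label{eq:lip}
\|f(P_1)x-xf(P_2)\|\le c_f\,\|P_1x-xP_2\| .
\end{equation}
This follows from $\|e^{isP_1}x-xe^{isP_2}\|\le|s|\,\|P_1x-xP_2\|$ and Fourier inversion for $f'$. Taking $P_2=\pm P_1$ covers graded commutators when $f$ is odd. We fix a smooth even function $\kappa:\rr\to[0,1]$ which is nonincreasing on $[0,\infty)$, equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$.

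\subsection{Cycles}
Let $Y$ be a Hilbert $C$-module with a left action of $B$, let $\sB\subseteq B$ be a dense $*$-subalgebra, and let $D$ be an odd selfadjoint regular operator such that $b(i+D)^{-1}$ is compact for all $b\in B$. The pair $(Y,D)$ is an \emph{unbounded Kasparov module} from $\sB$ to $C$ if $[D,b]$ is bounded for all $b\in\sB$.

For trivially graded $B$, an \emph{unbounded modular cycle} $(Y,D,\Gamma)$ has instead an even positive $\Gamma\in\sL(Y)$ with dense image and the following properties. For $x\in\sB+\cc$, the operator $x\Gamma$ preserves $\Dom D$ and $Dx\Gamma-\Gamma xD$ extends to some $d(x)\in\sL(Y)$ with
\[
\sup_{0<\ep\le1}\|(\Gamma+\ep)^{-1/2}d(x)(\Gamma+\ep)^{-1/2}\|<\infty ,
\]
and $b\,\Gamma(\Gamma+1/n)^{-1}\to b$ in norm for $b\in B$. As in \cite{KaSu}, we leave out the complete boundedness condition of \cite{Kaa1}. The cycle is \emph{unital} if $\sB$ has a unit which acts as the identity.

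We call $(Y,D)$ a \emph{weak cycle} from $B$ to $C$ if $(Y,D(1+D^2)^{-1/2})$ is a Kasparov module, and denote its class by $[D]$. Then $(Y,\phi(D))$ is a Kasparov module of class $[D]$ for every continuous odd $\phi$ with $\phi(+\infty)=1$. We use four known results.
\begin{enumerate}
\item[(K1)] Unbounded Kasparov modules \cite{BaJu} and unbounded modular cycles (\cite[Theorem 1.2]{Kaa1}, see also \cite{KaSu}) are weak cycles.
\item[(K2)] A closed, densely defined, symmetric operator on a Hilbert $C$-module is selfadjoint and regular if its Hilbert space localization at every state of $C$ is essentially selfadjoint (\cite{Pie}, \cite[Theorem 4.2]{KaLe1}).
\item[(K3)] Let $(X,F_1)$, $(Y,F_2)$ and $(X\hot_BY,F)$ be Kasparov modules from $A$ to $B$, from $B$ to $C$ and from $A$ to $C$, with selfadjoint operators. Suppose that $FT_\xi-(-1)^{\deg\xi}T_\xi F_2$ is compact for all homogeneous $\xi\in X$, and that $[F_1\otimes1,F]\ge-c$ for some $c<2$. Then $[F]=[F_1]\hot_B[F_2]$ (\cite[Theorem A.3]{CoSk}, in the form of \cite[Theorem 2.2]{Dun}).
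\item[(K4)] If elements $Z_n$ of a $C^*$-algebra satisfy $\|Z_nZ_m^*\|,\|Z_n^*Z_m\|\le\omega(n-m)^2$ with $\omega\ge 0$, then $\|\sum_{n\le N}Z_n\|\le\sum_{j\in\zz}\omega(j)$ for all $N$ (the Cotlar--Stein lemma, \cite[Chapter VII]{Ste}).
\end{enumerate}

\subsection{Frames and stabilization}\label{ss:frame}
Until the end of Section \ref{s:growth} we fix an unbounded Kasparov module $(X,S)$ from $\sA$ to $B$ and a weak cycle $(Y,D)$ from $B$ to $C$. We put $E:=X\hot_BY$ and
\[
e_s:=(1+s^2S^2)^{-1},\qquad o_s:=sS(1+s^2S^2)^{-1},\qquad \sR:=\{e_s,o_s\mid0\le s\le1\}.
\]
Note that $1=e_0\in\sR$.

We also fix a \emph{frame}, that is, a sequence of homogeneous vectors $\zeta_j\in X$ whose rank one operators satisfy $\sum_j\theta_{\zeta_j,\zeta_j}=1$ strictly. One can be written down as in \cite{Kaa2}. Take homogeneous generators $\xi_m$ with $\sum\|\xi_m\|^2\le1$. Then $K:=\sum_m\theta_{\xi_m,\xi_m}$ is even, positive and compact, with dense image. Put $K_0:=0$ and $K_l:=(K+1/l)^{-1}$. Since $KK_l\to1$ strictly, the vectors $(K_l-K_{l-1})^{1/2}\xi_m$ with $l,m\ge1$ form a frame.

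Let $\hY:=\ell^2(\nn,Y)$, with the grading of the $j$-th summand shifted by $\deg\zeta_j$, and let $\hD:=\bigoplus_j(-1)^{\deg\zeta_j}D$. We regard $E$ as a complemented submodule of $\hY$ through the even adjointable isometry $V:z\mapsto(T_{\zeta_j}^*z)_j$. An operator $x\in\sL(X)$ acts on $\hY$ as $V(x\otimes1)V^*$, which is the matrix $(\inn{\zeta_i,x\zeta_j})_{i,j}$, and we denote this operator by $x$ too. If $x$ is compact, the matrix is the norm limit of its finite corners. Hence \emph{$(\hY,\hD)$ is a weak cycle from $\sK(X)$ to $C$}.

\section{The paraproduct lift}\label{s:lift}
The lift depends on the following data.

\begin{dfn}\label{d:scale}
A \emph{scale} is a sequence $\sigma=(t_n,r_n,u_n,\chi_n)_{n\ge1}$ in which
\begin{enumerate}
\item $t_1\ge1$ and $t_{n+1}\ge2t_n$, while $0<r_1<r_2<\cdots$ tends to infinity;
\item $\{u_n\}$ is an approximate identity for $\sK(X)$ of even positive contractions with $u_{n+1}u_n=u_n$;
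\item $\chi_n:\rr\to[-1,1]$ is continuous, odd and nondecreasing, with $\chi_n(r_n)=1$ and $t_n\chi_n(r_k)\le2^{k-n+1}t_k$ for $k\le n$.
\end{enumerate}
For homogeneous $x\in\sL(X)$ we let $\|x\|_\sigma\in[0,\infty]$ be the least $c\ge\|x\|$ such that
\[
t_n\|[u_n,x]\|\le c\qquad\text{and}\qquad t_n\|[\chi_n(\hD),y]\|\le c\,2^{k-n}
\]
for all $k\le n$ and $y\in\{xu_k,u_kx\}$. The scale is \emph{adapted} if $\|a\|_\sigma<\infty$ for all $a\in\sA$ and $\sup_{x\in\sR}\|x\|_\sigma<\infty$.
\end{dfn}

In this section $\sigma$ is a scale with $\|1\|_\sigma<\infty$. With $t_0:=0$ we define
\[
\psi_n:=t_n(\chi_n-\chi_{n+1}),\qquad\psi:=\sum_n\psi_n=\sum_n(t_n-t_{n-1})\chi_n .
\]
By (3) both series converge locally uniformly. Thus $\psi$ is continuous, odd and nondecreasing, and $\psi(r_n)\ge t_n$. On $E$ we have the bounded, odd and selfadjoint operators
\[
L_n:=u_n\psi_n(\hD)u_n .
\]

\emph{We shall prove that $\sum_nL_n$ has a selfadjoint and regular closure, which has bounded commutator with $x$ whenever $\|x\|_\sigma<\infty$.}

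\subsection{Almost orthogonality}
The commutators $[L_n,x]$ need not tend to zero. We will instead localize them by means of
\[
\eta_k:=\kappa(4\chi_k^2),\qquad Q_k:=u_k\eta_k(\hD)u_k .
\]
The function $\eta_k$ vanishes outside $[-r_k,r_k]$. For $k\ge2$ it equals $1$ on $[-r_{k-1},r_{k-1}]$, since $\chi_k(r_{k-1})\le1/2$. In particular $Q_k\to1$ strictly on $E$.

In the computations below, $\psi_n$ and $\eta_k$ stand for $\psi_n(\hD)$ and $\eta_k(\hD)$. The symbol $O(\delta)$ denotes an adjointable operator of norm at most $c\delta$, with $c$ depending only on $\|1\|_\sigma$ and $\kappa$. Definition \ref{d:scale} gives
\begin{equation}\label{eq:fun}
\psi_n=O(t_n),\qquad\psi_n\eta_k=O(2^{k-n}t_k)\ \ (k\le n),\qquad\psi_n\eta_k=\psi_n\ \ (k\ge n+2).
\end{equation}
If $\|x\|_\sigma\le1$, $k\le n$ and $y\in\{u_k,xu_k,u_kx\}$, then together with \eqref{eq:lip} it gives
\begin{equation}\label{eq:com}
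[\psi_n,y]=O(2^{k-n}),\qquad[\eta_n,y]=O(1/t_n),\qquad[u_n,x]=O(1/t_n).
\end{equation}
Since $u_nu_k=u_k$ for $n>k$, it follows that
\begin{equation}\label{eq:low}
L_nu_k=u_k\psi_n+u_n[\psi_n,u_k]=u_k\psi_n+O(2^{k-n})\qquad(n>k).
\end{equation}

\begin{lemma}\label{l:local}
Let $\|x\|_\sigma\le1$ and put $Z_n:=[L_n,x]$. Then
\begin{enumerate}
\item $Z_n=O(1)$;
\item $Z_nQ_k=O(2^{(k-n)/2})$ for $k\le n-2$;
\item $Z_n(1-Q_k)=O(2^{n-k})$ for $k\ge n+2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\ep:=(-1)^{\deg x}$.

(1) By \eqref{eq:com} we have $L_nx=\ep u_n^2x\psi_n+O(1)$ and $xL_n=xu_n^2\psi_n+O(1)$. Hence $Z_n=\ep[u_n^2,x]\psi_n+O(1)=O(1)$.

(2) We pass through the intermediate index $m:=\lfloor(n+k)/2\rfloor$, so that $k<m<n$. We have
\[
xu_k=u_mxu_k-[u_m,x]u_k,\qquad[\psi_n,u_n]u_m=[\psi_n,u_m]-u_n[\psi_n,u_m].
\]
Since $[\psi_n,u_n]=O(1)$ and $t_m\ge2^{m-1}$, this shows that
\[
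[\psi_n,u_n]xu_k=O(2^{m-n})+O(2^{-m})=O(2^{(k-n)/2}).
\]
Therefore
\[
L_nxu_k=u_n^2\psi_nxu_k+O(2^{(k-n)/2})=\ep u_n^2xu_k\psi_n+O(2^{(k-n)/2}).
\]
Combining this with \eqref{eq:low} and $u_k=u_n^2u_k$, we obtain
\[
Z_nu_k\eta_k=\ep[u_n^2,x]u_k\psi_n\eta_k+O(2^{(k-n)/2}).
\]
The first term on the right is $O(2^{k-n}t_k/t_n)$ by \eqref{eq:fun}, which proves (2).

(3) Let $y\in\{u_n,u_nx\}$. By \eqref{eq:com}, with the roles of $k$ and $n$ exchanged, $yu_k=y+O(1/t_k)$ and $y\eta_k=\eta_ky+O(1/t_k)$. Thus
\[
\psi_nyQ_k=\psi_n\eta_ky+O(t_n/t_k)=\psi_ny+O(2^{n-k}).
\]
So both $L_nx(1-Q_k)$ and $L_n(1-Q_k)$ are $O(2^{n-k})$.
\end{proof}

\begin{prop}\label{p:cotlar}
If $\|x\|_\sigma\le1$, then $\sum_n[L_n,x]$ converges strictly, and its sum is $O(1)$.
\end{prop}
\begin{proof}
Let $m\ge n+4$ and $k:=\lfloor(n+m)/2\rfloor$. By Lemma \ref{l:local},
\[
Z_nZ_m^*=Z_n(1-Q_k)Z_m^*+Z_n(Z_mQ_k)^*=O(2^{(n-m)/4}).
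\]
The same holds for $Z_n^*Z_m$, because $Z_n^*=\pm[L_n,x^*]$ and $\|x^*\|_\sigma=\|x\|_\sigma$. By (K4) the partial sums are $O(1)$. By Lemma \ref{l:local} (2), they and their adjoints converge on every $Q_kE$, and these submodules span a dense submodule.
\end{proof}

\subsection{Selfadjointness and regularity}
By \eqref{eq:low} and \eqref{eq:fun} the series $\sum_nL_nQ_k$ converges in norm for every $k$. The symmetric operator in the next definition is thus densely defined.

\begin{dfn}
The \emph{paraproduct lift} $L$ of $D$ is the closure of the operator $z\mapsto\sum_nL_nz$, defined on those $z\in E$ for which the series converges.
\end{dfn}

Writing out the isometry $V$ gives the formula \eqref{eq:intro}.

\begin{thm}\label{t:lift}
The paraproduct lift is odd, selfadjoint and regular. There is a constant $c$ such that $[L,x]$ is bounded, with $\|[L,x]\|\le c\|x\|_\sigma$, whenever $\|x\|_\sigma<\infty$. Moreover, $Lu_k-u_k\psi(\hD)$ is bounded for every $k$.
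\end{thm}
\begin{proof}
From \eqref{eq:com} and \eqref{eq:low} we get
\[
L_nQ_k=\begin{cases}u_k\psi_n\eta_ku_k+O(2^{k-n})&n>k,\\ u_k^2\psi_k\eta_ku_k^2+O(1)&n=k,\\ u_n\psi_n\eta_ku_n+O(2^{n-k})&n<k.\end{cases}
\]
Each leading term is selfadjoint. Hence the imaginary part of $LQ_k\in\sL(E)$ has norm at most some $c_0$ independent of $k$. Localize at a state of $C$, and suppose that a vector $z$ in the resulting Hilbert space is orthogonal to the image of $L+i\mu$, where $\mu\in\rr$ and $|\mu|>c_0$. Then $\inn{z,(LQ_k+i\mu Q_k)z}=0$, so $|\mu|\inn{z,Q_kz}\le c_0\|z\|^2$. Letting $k\to\infty$ gives $z=0$. By (K2), $L$ is selfadjoint and regular.

By Proposition \ref{p:cotlar}, an operator $x$ with $\|x\|_\sigma<\infty$ preserves the defining core of $L$, and on this core $[L,x]=\sum_n[L_n,x]$. This proves the second claim.

Finally, $R_k:=\sum_n(L_nu_k-u_k\psi_n)$ converges in norm by \eqref{eq:low}. So we have $Lu_ky=u_k\psi(\hD)y+R_ky$ for $y\in f(\hD)\hY$ and $f\in C_c(\rr)$. Such vectors form a core for $\psi(\hD)$.
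\end{proof}

\section{Existence of adapted scales}\label{s:exist}
\emph{We now show that an adapted scale exists as soon as $\sA$ is $\sigma$-precompact.}

We begin with an elementary form of the quasicentrality theorem of \cite{Arv,AkPe}.

\begin{lemma}\label{l:mean}
Let $v_j$ be even positive contractions on a Hilbert module with $v_{j+1}v_j=v_j$ and $v_j\to1$ strictly. Let $\sF$ be a bounded $*$-invariant set of adjointable operators such that each $\sF v_j$ is a totally bounded set of compact operators. Given $\ep>0$ and $j_0$, there is an arithmetic mean $v$ of finitely many $v_j$ with $j>j_0$ such that $\|[v,x]\|\le\ep$ for all $x\in\sF$.
\end{lemma}
\begin{proof}
We may assume that $\sF$ consists of contractions. Given $N$, choose $j_0<j_1<\dots<j_N$ successively so that $w_i:=v_{j_i}$ satisfy $\|(1-w_l)xw_i\|\le1/N$ for $i<l$ and $x\in\sF$. Put $Z_i:=[w_i,x]$. For $i<l<m$ we have
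\[
Z_i(1-w_l)=w_ix(1-w_l),\qquad Z_mw_l=-(1-w_m)xw_l .
\]
Hence $\|Z_iZ_m^*\|\le4/N$ for $|i-m|\ge2$. The remaining products, at most $3N$ in number, have norm at most $4$. So $\|N^{-1}\sum_iZ_i\|^2\le16/N$.
\end{proof}

\begin{lemma}\label{l:chi}
Let $(Y',P)$ be a weak cycle from a $C^*$-algebra $B'$, and let $\sF\subseteq B'$ be a totally bounded $*$-invariant set of homogeneous elements. Given $r,\ep>0$, there is a continuous, odd and nondecreasing function $\chi$ which vanishes on $[-r,r]$, equals $1$ near $+\infty$, and satisfies $\|[\chi(P),x]\|\le\ep$ for all $x\in\sF$.
\end{lemma}
\begin{proof}
Put $\phi(\lambda):=\max\{-1,\min\{\lambda,1\}\}$. Lemma \ref{l:mean} applies to $v_j:=\kappa(2^{-j}P)$ and yields a mean $v=\beta(P)$ with $\|[v,x]\|\le\ep/2$. For $\chi:=\phi\cdot(1-\beta)$ we have
\[
[\chi(P),x]=[\phi(P),x](1-v)-\phi(P)[v,x].
\]
The operators $[\phi(P),x]$ form a totally bounded set of compact operators. If $j_0$ is large, the first term thus has norm at most $\ep/2$, and $\beta=1$ on $[-r,r]$.
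\end{proof}

\begin{prop}\label{p:exist}
If $\sA$ is $\sigma$-precompact, there is an adapted scale with $t_n=2^n$.
\end{prop}
\begin{proof}
Write $\sA$ as an increasing union of totally bounded $*$-invariant sets $\sA_n$, and put $\sF_n:=\sA_n\cup\sR\subseteq\sL(X)$. The maps $s\mapsto e_s$ and $s\mapsto o_s$ are strictly continuous on $[0,1]$. Hence $\sF_nx$ is totally bounded for each $x\in\sK(X)$.

Apply Lemma \ref{l:mean} to $v_j:=1-\kappa(2^jK)$, with $K$ as in Subsection \ref{ss:frame}. We obtain means $u_n$ with $\|[u_n,x]\|\le2^{-n}$ for $x\in\sF_n$. We let $u_{n+1}$ involve only larger indices than $u_n$, so that $u_{n+1}u_n=u_n$.

Put $r_0:=1$. Inductively, Lemma \ref{l:chi} for $(\hY,\hD)$ gives a function $\chi_n$ vanishing on $[-r_{n-1},r_{n-1}]$ such that
\[
\|[\chi_n(\hD),y]\|\le4^{-n}\qquad\text{for }y\in\sF_nu_k\cup u_k\sF_n,\ k\le n .
\]
Choose $r_n>r_{n-1}+1$ with $\chi_n(r_n)=1$. This defines a scale, and $\|x\|_\sigma\le1$ for $x\in\sR$. For $a\in\sA_m$ the inequalities of Definition \ref{d:scale} hold with $c=1$ once $n\ge m$, so $\|a\|_\sigma<\infty$.
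\end{proof}

\section{The unbounded Kasparov product}\label{s:prod}
In this section and the next we abbreviate $S\otimes1$ to $S$. We use only the following properties of $L$. By Theorem \ref{t:lift}, the paraproduct lift of any adapted scale has them.

\begin{assum}\label{a:lift}
The operator $L$ on $E$ is odd, selfadjoint and regular, and $\psi$ is a continuous, odd, nondecreasing and unbounded function, such that
\begin{enumerate}
\item $[L,x]$ is bounded for $x\in\sA\cup\sR$, and $c:=\sup_{x\in\sR}\|[L,x]\|<\infty$;
\item $R_k:=Lu_k-u_k\psi(\hD)$ is bounded for the members $u_k$ of some even approximate identity for $\sK(X)$.
\end{enumerate}
\end{assum}

\emph{The goal is to show that $\Ds:=S+L$ defines an unbounded Kasparov module.}

Condition (1) controls the anticommutator of $S$ and $L$ as a quadratic form. The sum theorems of \cite{KaLe1,LeMe} ask for operator bounds, so we give a direct argument.

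\begin{prop}\label{p:sum}
The operator $\Ds$ is selfadjoint and regular on $\Dom S\cap\Dom L$. There is a $c'>0$ such that, for all $z$ in this domain,
\begin{align}
\inn{\Ds z,\Ds z}&\ge\tfrac12\inn{Sz,Sz}+\inn{Lz,Lz}-c'\inn{z,z},\label{eq:ell}\\
2\re\inn{Sz,\Ds z}&\ge-c'\inn{z,z}.\label{eq:pos}
\end{align}
\end{prop}
\begin{proof}
Let $\sE:=\{z\in\Dom S\cap\Dom L\mid Sz\in\Dom L\}$. It contains $e_s\Dom L$ for $0<s\le1$, so it is dense. Put $\rho:=(1+isS)^{-1}=e_s-io_s$. Then $L\rho-\rho^*L=[L,e_s]-i[L,o_s]$ has norm at most $2c$. For $z\in\sE$ and $y:=z+isSz$ we compute
\[
\inn{y,(L\rho-\rho^*L)y}=\inn{y,Lz}-\inn{Lz,y}=-2is\re\inn{Sz,Lz}.
\]
Consequently
\[
2\re\inn{Sz,Lz}\ge-\frac{2c}{s}\inn{y,y}=-\frac{2c}{s}\inn{z,z}-2cs\inn{Sz,Sz}.
\]
Choosing $s$ with $2cs\le1/2$ proves \eqref{eq:ell} and \eqref{eq:pos} on $\sE$.

Now localize at a state of $C$. Let $z$ be orthogonal to the image of $(S+L+i\mu)\sE$, where $\mu\in\rr$ and $|\mu|>c$. Testing against $e_sy$ with $y\in\Dom L$ gives
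\[
\inn{e_sz,Ly}=-\inn{z,(Se_s+i\mu e_s+[L,e_s])y}.
\]
Thus $e_sz$ lies in the domain of the selfadjoint localization of $L$, and
\[
(S+L-i\mu)e_sz=-[L,e_s]^*z .
\]
Pairing with $e_sz$ and taking imaginary parts yields $|\mu|\|e_sz\|\le c\|z\|$. Letting $s\to0$ gives $z=0$. By (K2), the closure of $\Ds|_{\sE}$ is selfadjoint and regular. By \eqref{eq:ell} on $\sE$, this closure is a restriction of the symmetric operator $\Ds$. So the two coincide, and both inequalities extend from the core $\sE$.
\end{proof}

\begin{thm}\label{t:cycle}
The pair $(E,\Ds)$ is an unbounded Kasparov module from $\sA$ to $C$.
\end{thm}
\begin{proof}
The commutators $[\Ds,a]=[S,a]+[L,a]$ are bounded, so only the compactness of $a(\Ds+i)^{-1}$ remains. For $x\in\sK(X)$ the operator
\[
(L-i)^{-1}u_kx=\big(u_k-(L-i)^{-1}R_k\big)(\psi(\hD)-i)^{-1}x
\]
is compact, as $(\hY,\hD)$ is a weak cycle from $\sK(X)$. Letting $k\to\infty$ and taking adjoints, we see that $x(L+i)^{-1}$ is compact for all $x\in\sK(X)$.

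By \eqref{eq:ell} the operators $L(\Ds+i)^{-1}$ and $S(\Ds+i)^{-1}$ are bounded. They have densely defined adjoints and are therefore adjointable. It follows that $x(\Ds+i)^{-1}$ is compact for $x\in\sK(X)$. This applies to $x=ae_s$ with $a\in A$ and $s>0$. Since
\[
\|(1-e_s)(\Ds+i)^{-1}\|\le s\,\|S(\Ds+i)^{-1}\|,
\]
we may let $s\to0$.
\end{proof}

\section{Relation to the bounded Kasparov product}\label{s:bounded}
We keep Assumption \ref{a:lift}. \emph{We shall identify the class of $(E,\Ds)$ by checking the conditions of Connes and Skandalis.}

The argument is a variant of those in \cite{Kuc1,LeMe}. Fix $\mu>0$ with $\mu^2\ge c'$ and put
\begin{equation}\label{eq:arctan}
\phi(\lambda):=\frac2\pi\arctan(\lambda/\mu)=\frac1\pi\int_\mu^\infty\big((\lambda+i\nu)^{-1}+(\lambda-i\nu)^{-1}\big)\,d\nu .
\end{equation}
When a selfadjoint regular operator is substituted for $\lambda$, the integral converges strictly.

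\begin{lemma}\label{l:pos}
Let $P$ be selfadjoint and regular, and let $Z$ be symmetric with $\Dom P\subseteq\Dom Z$. If $\delta\ge 0$ and $2\re\inn{Zz,Pz}\ge-\delta\inn{z,z}$ on $\Dom P$, then $2\re\inn{Zz,\phi(P)z}\ge-(\delta/\mu)\inn{z,z}$ on $\Dom Z$.
\end{lemma}
\begin{proof}
Let $z\in\Dom Z$ and $y:=(P\pm i\nu)^{-1}z$. Then $Py=z\mp i\nu y$, and $\inn{Zy,y}$ is selfadjoint. Hence
\[
2\re\inn{Zz,y}=2\re\inn{Zy,z}=2\re\inn{Zy,Py}\ge-\delta\nu^{-2}\inn{z,z}.
\]
Now integrate using \eqref{eq:arctan}.
\end{proof}

\begin{thm}\label{t:class}
We have $[\Ds]=[S]\hot_B[D]$ in $KK(A,C)$.
\end{thm}
\begin{proof}
The three classes are represented by $F:=\phi(\Ds)$, $F_1:=\phi(S)$ and $F_2:=\phi(\psi(D))$. Starting from \eqref{eq:pos}, apply Lemma \ref{l:pos} to $(P,Z)=(\Ds,S)$ and then to $(P,Z)=(S,F)$. This gives $[F_1\otimes1,F]\ge-c'/\mu^2\ge-1$.

Let $\xi:=e_1u_k\zeta_j$ and $\ep:=(-1)^{\deg\zeta_j}$. Then $T_\xi=e_1u_k\iota_j$, where $\iota_j:Y\to\hY$ is the inclusion of the $j$-th summand. Since $Se_1$, $[L,e_1]$ and $R_k$ are bounded, so is $R:=\Ds T_\xi-\ep T_\xi\psi(D)$. For homogeneous $b\in B$, the operator
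\[
\big((\Ds\pm i\nu)^{-1}T_\xi-T_\xi(\ep\psi(D)\pm i\nu)^{-1}\big)b=-(\Ds\pm i\nu)^{-1}R\,(\ep\psi(D)\pm i\nu)^{-1}b
\]
is compact, with norm at most $\|R\|\|b\|\nu^{-2}$. By \eqref{eq:arctan}, $(FT_\xi-\ep T_\xi F_2)b$ is compact. As $[F_2,b]$ is compact, so is $FT_{\xi b}-(-1)^{\deg(\xi b)}T_{\xi b}F_2$. The vectors $\xi b$ span a dense subspace of $X$, so (K3) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
By (K1), $(Y,D)$ is a weak cycle, and $A$ is separable because $\sA$ is $\sigma$-precompact. Now combine Proposition \ref{p:exist} with Theorems \ref{t:lift}, \ref{t:cycle} and \ref{t:class}.
\end{proof}

\begin{cor}\label{c:twisted}
Theorem \ref{t:A} also holds when the first factor is an unbounded modular cycle $(X,S,\Lambda)$, provided that $S$ is replaced by $\psi'(S)$ for a suitable continuous, odd, nondecreasing and unbounded function $\psi'$.
\end{cor}
\begin{proof}
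Let $\sA_n$ be as in the proof of Proposition \ref{p:exist}. By (K1) and Lemma \ref{l:chi} there are functions $\chi_n'$ vanishing on $[-n,n]$ with $\|[\chi_n'(S),a]\|\le2^{-n}$ for $a\in\sA_n$. Put $\psi':=\sum_n\chi_n'$. Then $(X,\psi'(S))$ is an unbounded Kasparov module from $\sA$ to $B$ with class $[S]$.
\end{proof}

\section{Growth of eigenvalues}\label{s:growth}
In this section $(i+S)^{-1}$ is compact on $X$, and $g:[1,\infty)\to[1,\infty)$ is continuous and nondecreasing.

\begin{dfn}\label{d:growth}
The pair $(X,S)$ has \emph{growth $g$}, relative to $D$ and the frame, if for each $x\in\sA\cup\sR$ and $t\ge1$ the commutator $[\hD,x\kappa(S/t)]$ is bounded, and
\[
\|[\hD,x\kappa(S/t)]\|\le c_x\,g(t),\qquad\text{where }\sup_{x\in\sR}c_x<\infty .
\]
The \emph{counting function} of $S$ is
\[
N_S(t):=\sup_J\Big\|\sum_{j\le J}\inn{\zeta_j,\kappa(S/t)^2\zeta_j}\Big\|\in[0,\infty].
\]
\end{dfn}

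For commutative $B$, the number $N_S(t)$ is the supremum of the fibrewise traces of $\kappa(S/t)^2$.

\emph{We shall write down an adapted scale in terms of $S$ and $g$, and then count the eigenvalues of the product.}

\subsection{An explicit scale}\label{ss:explicit}
Suppose that $g$ is unbounded. Put $t_1:=1$, and let $t_{n+1}$ be the least $t\ge2t_n$ with $g(t)\ge2g(t_n)$. This discretization is familiar from interpolation theory. For every $n$,
\begin{equation}\label{eq:alt}
t_{n+1}=2t_n\qquad\text{or}\qquad g(t_{n+1})=2g(t_n).
\end{equation}
Fix a smooth, odd and nondecreasing $\chi$ with $\chi=1$ on $[1,\infty)$ and $\lambda\le\chi(\lambda)\le2\lambda$ on $[0,1]$. We define
\[
r_n:=t_ng(t_n),\qquad u_n:=\kappa(S/t_n),\qquad\chi_n(\lambda):=\chi(\lambda/r_n).
\]

\begin{proof}[Proof of Theorem \ref{t:B} (1)]
For $k\le n$ we have $g(t_k)/g(t_n)\le2^{k-n}$. Hence $t_n\chi_n(r_k)\le2t_nr_k/r_n\le2^{k-n+1}t_k$, and we have defined a scale. The $u_n$ commute with $\sR$, and \eqref{eq:lip} gives $t_n\|[u_n,a]\|\le c_\kappa\|[S,a]\|$ for $a\in\sA$. For $x\in\sA\cup\sR$ it also gives
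\[
t_n\|[\chi_n(\hD),xu_k]\|\le c_\chi c_x\,g(t_k)/g(t_n)\le c_\chi c_x\,2^{k-n}.
\]
The estimate for $u_kx$ follows by taking adjoints. So the scale is adapted, and Theorems \ref{t:lift}, \ref{t:cycle} and \ref{t:class} apply.

Let $t_m\le t\le t_{m+1}$ and $\lambda:=tg(t)$, so that $r_m\le\lambda\le r_{m+1}$. Then
\[
\psi(\lambda)=t_m+\sum_{n>m}(t_n-t_{n-1})\chi(\lambda/r_n)\le t+2t\sum_{n>m}\frac{g(t)}{g(t_n)}\le5t .
\]
The same expression shows that $\psi(\lambda)\ge t_m+tg(t)/(2g(t_{m+1}))$. This is at least $t/4$ in both cases of \eqref{eq:alt}.
\end{proof}

\subsection{Counting}
Now let $(Y,D)$ be a spectral triple with compact resolvent. Then $C$ is $\cc$ or a Clifford algebra, and its normalized trace turns Hilbert $C$-modules into Hilbert spaces.

If $g$ is unbounded, we take $L$ and $\psi$ from Subsection \ref{ss:explicit}. If $g$ is bounded, we let $t\to\infty$ in Definition \ref{d:growth}. Since we are on a Hilbert space, this shows that $[\hD,x]$ is bounded for $x\in\sA\cup\sR$, uniformly on $\sR$. In particular the projection $VV^*$ has bounded commutator with $\hD$, so $L:=V^*\hD V$ is selfadjoint. It satisfies Assumption \ref{a:lift} with $\psi(\lambda):=\lambda$. In both cases $\psi(tg(t))\ge t/4$.

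\begin{lemma}\label{l:conn}
There is a constant $c_1$ such that $Lu-u\psi(\hD)$ is bounded, with norm at most $c_1t$, for $u=\kappa(S/t)$ and all $t\ge1$.
\end{lemma}
\begin{proof}
For bounded $g$ this is immediate. For unbounded $g$ the difference is $\sum_n(L_nu-u\psi_n)$, as in the proof of Theorem \ref{t:lift}. The terms with $t_n<2t$ have norms at most $2t_n$, which add up to at most $8t$. If $t_n\ge2t$, then $u_nu=u$ and the $n$-th term equals $u_n[\psi_n,u]$. By \eqref{eq:lip} its norm is at most a constant times $g(t)/g(t_n)$, and these ratios add up to at most $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B} (2)]
By Theorems \ref{t:cycle} and \ref{t:class}, $\Ds$ represents the product. It has compact resolvent, since the proof of Theorem \ref{t:cycle} now applies to $a=1$.

Let $\lambda\ge1$ and let $z$ be a unit eigenvector of $\Ds$ with eigenvalue in $[-\lambda,\lambda]$. By \eqref{eq:ell} we have $\|Sz\|,\|Lz\|\le c_2\lambda$ for a constant $c_2\ge1$. Put
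\[
t:=4c_2\lambda,\qquad u:=\kappa(S/t),\qquad\tau:=16(1+c_1)t .
\]
Then $\|z-uz\|\le\|Sz\|/t\le1/4$. Taking adjoints in Lemma \ref{l:conn}, we find that $uz\in\Dom\psi(\hD)$ and $\|\psi(\hD)uz\|\le(1+c_1)t$. Let $\Pi$ be the spectral projection of $\hD$ for $[-\tau g(\tau),\tau g(\tau)]$. Outside this interval $|\psi|\ge\tau/4$, so $\|(1-\Pi)uz\|\le1/4$. Therefore $\|\Pi uz\|\ge1/2$.

The projection $\Pi$ is diagonal, and each diagonal entry is the same projection $\Pi_0$ of rank $N_D(\tau g(\tau))$. Summing over an orthonormal family of eigenvectors, we obtain
\[
\tfrac14N_{\Ds}(\lambda)\le\Tr(\Pi u^2\Pi)=\sum_j\Tr\big(\Pi_0\inn{\zeta_j,u^2\zeta_j}\Pi_0\big)\le N_S(t)\,N_D(\tau g(\tau)).
\]
As $N_S$ is nondecreasing, the claim holds with $M:=\tau/\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:crossed}]
The Pimsner--Voiculescu class is given by $X=\ell^2(\zz,C(W))$ and $S\delta_k=k\delta_k$. The generator of $\zz$ acts by the shift, and $f\in C(W)$ acts on $\delta_k$ by $f\circ\varphi^k$. We use the frame $\{\delta_k\}$. The shift and the functions of $S$ have vanishing graded commutator with $\hD$, while $\|[D,f\circ\varphi^k]\|\le\|df\|_\infty\|d\varphi^k\|_\infty$. Hence $(X,S)$ has growth $e^{ct}$ for some $c>0$, and growth $t^s$ in the polynomial case. Since $N_S(t)=O(t)$ and $N_D(t)=O(t^q)$, Theorem \ref{t:B} gives the result.
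\end{proof}

\section{Optimality}\label{s:opt}
In this section odd cycles over $\cc$ are realized on ungraded Hilbert spaces. \emph{We shall bound the counting function of every representative of a product class from below, by pairing the class with unitaries.}

\subsection{Two preliminary lemmas}
We first remove the twist. The equality of classes in the next lemma is a simple instance of the conformal invariance studied in \cite{MaRe}.

\begin{lemma}\label{l:untwist}
Let $(H,P,\Delta)$ be a unital unbounded modular cycle from $\sA$ to $\cc$. There are a spectral triple $(\sA,H,P')$ of the same class and a constant $c$ such that $N_{P'}(t)\le N_P(ct)$ for $t\ge1$.
\end{lemma}
\begin{proof}
Since $\Delta(\Delta+1/n)^{-1}\to1$ in norm, $\Delta$ is invertible. As $[P,\Delta]$ is bounded, the holomorphic functional calculus shows that $h:=\Delta^{1/2}$ and $h^{-1}$ have bounded commutators with $P$. So $P':=h^{-1}Ph^{-1}$ is selfadjoint on $\Dom P$, and both $\Delta^{-1}P$ and $P\Delta^{-1}$ are bounded perturbations of it. Each $a=(a\Delta)\Delta^{-1}\in\sA$ preserves the domain, and
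\[
\Delta^{-1}Pa-aP\Delta^{-1}=\Delta^{-1}(Pa\Delta-\Delta aP)\Delta^{-1}.
\]
Hence $[P',a]$ is bounded. The graph norms of $P$ and $P'$ are equivalent, so the min-max principle gives the estimate on the counting functions.

Finally, put $h_s:=1-s+sh$ for $s\in[0,1]$. The family $(h_sP'h_s,h_s^2)$ defines an unbounded modular cycle on $C([0,1],H)$, with twisted commutators $h_s[P',h_sah_s]h_s$. By (K1) it is a homotopy, so $[P']=[P]$.
\end{proof}

The next lemma is a form of the argument of Vafa and Witten \cite{VaWi}.

\begin{lemma}\label{l:index}
Let $P$ be selfadjoint with compact resolvent and put $\Pi:=1_{[0,\infty)}(P)$. If $w$ is a unitary with $\|[P,w]\|<t$, then the index of $\Pi w\Pi$ on $\Pi H$ has absolute value at most $N_P(t)$.
\end{lemma}
\begin{proof}
Put $\Pi':=1_{(t,\infty)}(P)$. The derivative of $s\mapsto e^{-s|P|}(1-\Pi)w\Pi'e^{-s|P|}$ is $e^{-s|P|}(1-\Pi)[P,w]\Pi'e^{-s|P|}$, which has norm at most $e^{-st}\|[P,w]\|$. Integrating over $(0,\infty)$ gives $\|(1-\Pi)w\Pi'\|<1$. So the kernel of $\Pi w\Pi$ meets $\Pi'H$ trivially, and its dimension is at most the rank of $\Pi-\Pi'$. The same holds for $w^*$.
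\end{proof}

\subsection{The example}
Let $B:=C(\TT)$, with unitary generator $z$, and let $\sB$ consist of the trigonometric polynomials. On $Y:=L^2(\TT)$ we put $Dz^n:=\operatorname{sgn}(n)|n|^{1/q}z^n$. Then $N_D(t)=O(t^q)$, the index pairing of $[D]$ with $z$ is $\pm1$, and $\|[D,z^m]\|\le2m^{1/q}$ for $m\ge1$.

Let $A:=C(\Sigma)$, where
\[
\Sigma:=\{0\}\cup\bigcup_{l\ge1}2^{-l}\TT\subseteq\cc ,
\]
and let $\sA$ be the unital $*$-algebra generated by the coordinate function $a_0$. For $l\ge1$ put
\[
d_l:=\lceil2^{pl}\rceil,\qquad m_l:=\big\lceil(2^lg(2^{l-1}))^q\big\rceil .
\]
Let $X:=\bigoplus_{l\ge1}(B\oplus B)^{d_l}$, where in each pair the first copy of $B$ is even and the second is odd. On a pair of level $l$ we let $f\in A$ and $S$ act by
\[
f=\begin{pmatrix}f(2^{-l}z^{m_l})&0\\0&f(0)\end{pmatrix},\qquad S=\begin{pmatrix}0&2^l\\2^l&0\end{pmatrix}.
\]
Then $S$ has compact resolvent and $\|[S,a_0]\|\le1$. Thus $(X,S)$ is an unbounded Kasparov module from $\sA$ to $B$. We take the standard basis as our frame.

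\begin{proof}[Proof of Theorem \ref{t:C}]
(1) The operator $\kappa(S/t)$ is supported on the levels with $2^{l-1}<t$, so $N_S(t)=O(t^p)$. Homogeneous functions of $S$ are scalar matrices and have vanishing graded commutator with $\hD$. At level $l$ we have
\[
\|[D,2^{-l}z^{m_l}]\|\le4g(2^{l-1}).
\]
By the Leibniz rule, $(X,S)$ has growth $g$.

For differentiability, give $\sB$ the matrix norms $\max\{\|b\|,\|[D,b]\|\}$. Let $\{\xi_n\}$ be the basis with the vectors of level $l$ multiplied by $(l\,g(2^{l-1}))^{-1/2}$. For $a\in\sA$ the matrix $\tau(a):=(\inn{\xi_n,a\xi_m})$ is diagonal, and its entries of level $l$ have norm $O(1/l)$ in $\sB$. So its finite corners form a Cauchy sequence. With the matrix norms $\max\{\|a\|,\|\tau(a)\|\}$ on $\sA$, the map $\tau$ is completely bounded. These are the conditions of \cite[Definition 4.1]{Kaa1}.

(2) By Lemma \ref{l:untwist} we may assume that $\Delta=1$. Choose a smooth $f:\cc\to\cc$ with $f(\lambda)=\lambda$ for $|\lambda|=1$, and $f(\lambda)=1$ for $|\lambda|\le1/2$ and for $|\lambda|\ge2$. Then $w_l:=f(2^la_0)$ is a unitary in $A$. Fourier inversion expresses $w_l-1$ as an integral, against a fixed Schwartz function of $(s_1,s_2)\in\rr^2$, of the unitaries
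\[
\exp\big(i2^l(s_1\re a_0+s_2\operatorname{Im}a_0)\big).
\]
Their commutators with $P$ have norm at most $2^l(|s_1|+|s_2|)\|[P,a_0]\|$. Hence $\|[P,w_l]\|<c\,2^l$ for some $c\ge 1$ independent of $l$.

The element $w_l-1$ lies in the ideal $C(2^{-l}\TT)$ of $A$. On this ideal $[S]$ restricts to $d_l$ times the class of the $*$-homomorphism which sends $2^la_0$ to $z^{m_l}$. The pairing of $w_l$ with $[S]\hot_B[D]$ is therefore $\pm d_lm_l$. By Lemma \ref{l:index},
\[
N_P(c\,2^l)\ge d_lm_l\ge2^{pl}\big(2^lg(2^{l-1})\big)^q .
\]
Given $t\ge1$, choose $l$ with $t\le2^{l-1}<2t$. This proves the claim with $M:=4c$.
\end{proof}

\begin{remark}\label{r:both}
Take $q=1$ and $g$ unbounded. The even part $X^+$ of $X$ is differentiable, and the polynomials without constant term act on it by compact operators. This is the setting of \cite{Kaa1}. Yet there is no selfadjoint operator $P$ on $X^+\hot_BY$ such that $[P,a_0]$ is bounded and $PT_\xi-T_\xi D$ is bounded for all basis vectors $\xi$.

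Indeed, for $\xi$ of level $l$ we would have $T_\xi^*PT_\xi=D+R$ with $R$ bounded, and $T_\xi^*[P,a_0]T_\xi=2^{-l}[D+R,z^{m_l}]$. For all $m,n\ge1$,
\[
n\,\|[D+R,z^m]\|\ge\|[D+R,z^{mn}]\|\ge mn-2\|R\| .
\]
Letting $n\to\infty$ we would get $\|[P,a_0]\|\ge2^{-l}m_l\ge g(2^{l-1})$ for every $l$.
\end{remark}

\begin{remark}
Theorem \ref{t:A} needs some restriction on the size of $\sA$. Take $\sA=X=C(\TT)$ and $S=0$. If a spectral triple $(\sA,L^2(\TT),P)$ represented $[D]$, the closed graph theorem would bound $\|[P,z^m]\|$ uniformly in $m$. This contradicts Lemma \ref{l:index}.
\end{remark}

\end{document}
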